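\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\psh}{\mathcal{P}}
\newcommand{\secref}[1]{\S\ref{#1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarku}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{defn}[proposition]{Definition}

\begin{document}

\title{Weak Fillings and Plurisubharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
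\textbf{English:} We give a short proof of the theorem of Niederkrüger and
Wendl that, up to deformation and blow-up, the weak fillings of a planar
contact $3$--manifold are Stein. Only closed holomorphic spheres are used.
After capping off a minimal filling, we show by a maximum principle that it
carries a strictly plurisubharmonic function for an almost complex structure
tamed by its symplectic form. A straight line of forms then joins it to a
Weinstein domain. The same argument shows that contact type hypersurfaces in
$\R^4$ are Stein fillable.

\textbf{Français:} Nous donnons une preuve courte du théorème de Niederkrüger
et Wendl qui ramène les remplissages faibles d'une variété de contact planaire
aux remplissages de Stein. Elle repose sur des sphères holomorphes et sur un
principe du maximum, et montre aussi que toute hypersurface de type contact
de $\R^4$ admet un remplissage de Stein.
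\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Gromov \cite{Gro} and McDuff \cite{McD} showed that a single holomorphic sphere
can determine the shape of a symplectic $4$--manifold. For fillings of contact
manifolds, a similar role is played by a page of genus zero. We first fix the
terminology. Contact $3$--manifolds $(M,\xi)$ are closed and oriented, with
$\xi$ positive and cooriented. We call $(M,\xi)$ \textbf{planar} if some open
book with genus zero pages supports~$\xi$.

\begin{definition}
A \textbf{weak filling} of $(M,\xi)$ is a compact connected symplectic
$4$--manifold $(W,\omega)$ with oriented boundary $M$ and $\omega|_\xi>0$. It
is \textbf{minimal} if its interior contains no \textbf{exceptional sphere},
i.e.~no symplectically embedded sphere of self-intersection~$-1$.
\end{definition}

\begin{definition}
Two weak fillings of $(M,\xi)$ are \textbf{deformation equivalent} if, after
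they are identified by a diffeomorphism that preserves $\xi$, their forms are
joined by a smooth path of symplectic forms positive on~$\xi$.
\end{definition}

By Gray's theorem, the relation is unchanged if the contact structure is
allowed to vary smoothly along the path. Our purpose is to give a simple proof
of the following result, which is Theorem~2 of \cite{NW}. The case of strong
fillings is due to Wendl \cite{Wen10}.

\begin{theorem}[Niederkrüger--Wendl]\label{thm:planar}
Let $(W,\omega)$ be a weak filling of a planar contact $3$--manifold
$(M,\xi)$. Then there is a Stein filling of $(M,\xi)$ which, after finitely
many symplectic blow-ups, is deformation equivalent to $(W,\omega)$.
\end{theorem}

The proof in \cite{NW} puts a stable Hamiltonian structure on the boundary and
lifts pages of the open book to punctured holomorphic curves in a cylindrical
end. SFT compactness and Siefring's intersection theory then spread these
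curves into a Lefschetz fibration, from which the Stein structure is obtained.
The later treatment by Lisi, Van Horn-Morris and Wendl \cite{LVW2} follows the
same route in greater generality. Closed spheres have long offered an easier
way to partial results. Etnyre \cite{Etn} combined Eliashberg's cap
\cite{Eli04} with McDuff's theorem to restrict the topology of fillings of
planar manifolds, and Wendl \cite{Wen13} used closed spheres to obstruct
fillability.

We begin as Etnyre does. The cap of a planar open book contains a symplectic
sphere of square zero, and this turns out to be all that one needs to know
about it.

\begin{theorem}\label{thm:sphere}
Let $(X,\omega)$ be a closed connected symplectic $4$--manifold and
$W\subset X$ a domain that is a weak filling of $(M,\xi)$. Assume that
$X\setminus W$ contains a symplectically embedded sphere $F$ with
$F\cdot F=0$. Then $(W,\omega)$ is deformation equivalent to a blow-up of a
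Stein filling of $(M,\xi)$, and to a Stein filling itself if it is minimal.
\end{theorem}

The idea is to choose one tame almost complex structure $J$ with $J\xi=\xi$
and to keep it fixed. The closed forms that tame $J$ make up a convex set, and
each of them turns $W$ into a weak filling of $(M,\xi)$. If $W$ has a strictly
plurisubharmonic function, this convex set contains a Weinstein form. The
obstruction to finding such a function is a compact subset of $W$, called its
\emph{core}. We show in \secref{sec:core}, using only calculus, that when $X$
is ruled by holomorphic spheres a nonempty core must contain one of them. In a
minimal filling there is no room for such a sphere.

No punctured curves, stable Hamiltonian structures or Lefschetz fibrations
enter the argument. Nor do we need a local model at the nodes, or any relation
between the spheres and the open book. The results we quote are Eliashberg's
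cap, the standard theory of closed holomorphic spheres and of blow-ups, and the
passage from Weinstein to Stein structures. The last of these is a form of
Eliashberg's existence theorem for Stein structures, on which \cite{NW} also
relies. They are stated in \secref{sec:fillings}.

The core comes from several complex variables, where it was developed by
Słodkowski and Tomassini \cite{ST}, by Harz, Shcherbina and Tomassini
\cite{HST}, and for compact sets by Shcherbina \cite{Shc} and Słodkowski
\cite{Slo}. Lemma~\ref{lemma:max} is an almost complex version of the
pseudoconcavity of the core proved in \cite{Slo}. Lemma~\ref{lemma:open} is
close in spirit to \cite[Proposition~1.6]{Slo}, and uses an exponential barrier
as in Hopf's strong maximum principle. Plurisubharmonic functions were built
from foliations by holomorphic disks in the study of Stein fillings of $S^3$,
see \cite[Chapter~16]{CE}. Their use with non-integrable $J$ is also well
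established, see \cite{DS,LVW1}. What we add is Proposition~\ref{prop:psh} and
its application to fillings.

Since Theorem~\ref{thm:sphere} does not mention open books, it has a further
consequence, conjectured by Breen, Roy and Wang \cite[Conjecture~1.7]{BRW}.

\begin{corollary}\label{cor:R4}
Every closed connected contact type hypersurface in the standard symplectic
$\R^4$ is Stein fillable. In fact, the compact domain that it bounds is
deformation equivalent to a Stein filling.
\end{corollary}

\begin{remarku}
The methods of \cite{Wen10,NW} also extend a given planar open book to a
Lefschetz fibration of the filling. That assertion is not part of
Theorem~\ref{thm:planar}, and we neither use it nor reprove it.
\end{remarku}

Our argument needs a sphere that avoids the filling. It therefore leaves open
the following version of a question of Mark and Tosun, recalled in
\cite[\S1.1]{BRW}.

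\begin{question}
Does the convex side of every contact type hypersurface in $\C P^2$ deform to a
Stein domain?
\end{question}

\section{Plurisubharmonic functions and the core}\label{sec:core}

No symplectic form appears in this section. We work in an almost complex
$4$--manifold $(X,J)$ with an auxiliary Riemannian metric. All functions are
smooth, and a \textbf{$J$--curve} is an embedded surface, not necessarily
closed, with $J$--invariant tangent spaces. We prove two maximum principles for
the core of a compact set, and deduce in \secref{subsec:ruled} a criterion for
the core to be empty.

\subsection{The Levi form}

For a function $u$ and a tangent vector $v$, put
\[
  L_u(v) = -d(du\circ J)(v,Jv), \qquad
  n_u(v) = \sqrt{du(v)^2+du(Jv)^2}\;.
\]
Thus $L_u$ is a quadratic form and $n_u$ is a seminorm. Where $du\neq0$, the
kernel of $n_u$ is the complex line tangent to the level set of~$u$.

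\begin{defn}
At a given point, $u$ is \textbf{plurisubharmonic} (psh) if $L_u\ge0$, and
\textbf{strictly psh} if $L_u(v)>0$ for all $v\ne0$. It is \textbf{level
convex} if $L_u(v)>0$ for all $v\neq0$ with $n_u(v)=0$.
\end{defn}

For $\chi:\R\to\R$, the chain rule gives
\begin{equation}\label{eqn:chain}
  L_{\chi(u)} = \chi'(u)\,L_u + \chi''(u)\,n_u^2\;.
\end{equation}
We shall use three elementary facts.
\begin{itemize}
\item[(a)] If $x+iy$ is a holomorphic coordinate on a $J$--curve $C$, then
  $L_u(\p_x)=\Delta(u|_C)$. In particular, $L_u$ vanishes on $TC$ if $u|_C$ is
  constant.
\item[(b)] If $u$ is level convex at each point of a compact set $A$, then
  $e^{ku}-1$ is strictly psh near $A$ for large~$k$. This follows from
  \eqref{eqn:chain}, because $n_u$ has a positive lower bound on the compact
  set of unit vectors over $A$ with $L_u\le0$.
\item[(c)] For $c\in\R$, fix a function $\chi_c$ that vanishes on
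  $(-\infty,c]$ and has $\chi_c',\chi_c''>0$ on $(c,\infty)$. At a point where
  $u$ is strictly psh, $\chi_c(u)$ is psh, and strictly so if $u>c$.
\end{itemize}

The next lemma bends Levi-flat level sets into strictly pseudoconvex ones.

\begin{lemma}\label{lemma:bend}
Let $H$ and $f$ be functions defined near a compact set $A$, with $dH\neq0$.
Assume that at each point of $A$, the form $L_H$ vanishes on the complex line
$V=\ker n_H$, and $df|_V\ne0$. Then there is an $a>0$ such that
\[
  u = H+\epsilon\,(e^{af}-1)
\]
is level convex at each point of $A$, for all sufficiently small $\epsilon>0$.
\end{lemma}

\begin{proof}
There are constants $c,\kappa>0$ such that all unit vectors $v$ over $A$
satisfy
\[
  n_H(v)+n_f(v)\ge 2c, \qquad |L_f(v)|\le\kappa, \qquad
  |L_H(v)|\le\kappa\,n_H(v)\;.
\]
The first bound holds because $n_f>0$ on $V\setminus\{0\}$. For the third,
note that $L_H$ is a quadratic form vanishing on $V$, so $|L_H(v)|$ is bounded
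by a multiple of the distance from $v$ to $V$, which is comparable to $n_H(v)$.

Choose $a$ so that $at^2-\kappa t-\kappa>0$ for all $t\ge c$. Let $\epsilon$ be
so small that $s:=\epsilon ae^{af}\le1$ on~$A$. Suppose $v$ is a unit vector
over $A$ with $n_u(v)=0$, and write $t=n_f(v)$. Since $du=dH+s\,df$, we have
$n_H(v)=st\le t$, and hence $t\ge c$. Now \eqref{eqn:chain} gives
\[
  L_u(v) = L_H(v)+s\bigl(L_f(v)+at^2\bigr)
  \ge s\,(at^2-\kappa t-\kappa)>0\;. \qedhere
\]
\end{proof}

\subsection{Maximum principles for the core}

Fix a compact set $W\subset X$, and let $\psh$ be the convex cone of functions
on $X$ that are psh at each point of~$W$.

\begin{defn}
The \textbf{core} $K\subset W$ consists of the points of $W$ at which no member
of $\psh$ is strictly psh.
\end{defn}

The core is compact, since being strictly psh is an open condition. By taking
finite sums, we see that for every compact subset of $W\setminus K$ some member
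of $\psh$ is strictly psh on that subset. In particular, if $K$ is empty, then
there is a function that is strictly psh on all of~$W$.

\begin{lemma}\label{lemma:max}
Let $Q\subset X$ be a closed coordinate ball, and let $u$ be defined near $Q$
and level convex at each point of $K\cap Q$. If $u<0$ on $K\cap\p Q$, then
$u<0$ on $K\cap Q$.
\end{lemma}

\begin{proof}
By (b), we may assume that $u$ is strictly psh near $K\cap Q$. Choose $c<0$
with $u<c$ on $K\cap\p Q$. Then $A=K\cap Q\cap\{u\ge c\}$ is a compact subset
of the interior of~$Q$. Take a cutoff function $\beta$ supported in that
interior and equal to $1$ near $A$, and extend $\psi=\beta\,\chi_c(u)$ by zero
to~$X$.

Near each point of $A$, the function $\psi=\chi_c(u)$ is psh by~(c). Near every
other point of $K$ it vanishes identically. So $\psi$ is psh on an open set
$O\supset K$. Choose $\phi\in\psh$ that is strictly psh on the compact set
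$W\setminus O$. For large $k$ we have $\psi+k\phi\in\psh$, and this function is
strictly psh at any point of $K\cap Q$ where $u>c$. By the definition of $K$
there is no such point.
\end{proof}

To apply this, we touch closed subsets of surfaces by disks.

\begin{lemma}\label{lemma:touch}
Let $S$ be a closed subset of a surface, and let $p\in S$ be a point not in its
interior. Arbitrarily close to $p$ there is a point $q\in S$ with a function
$f$, defined near $q$, such that $f(q)=0$, $df(q)\neq0$, and $f<0$ on
$S\setminus\{q\}$.
\end{lemma}

\begin{proof}
In a chart, take a point outside $S$ close to $p$. Let $q$ be a point of $S$
nearest to it, and let $z_0$ be the midpoint of the two. Then $q$ is the unique
point of $S$ nearest to $z_0$, and $f(z)=|q-z_0|^2-|z-z_0|^2$ has the required
properties.
\end{proof}

\begin{lemma}\label{lemma:open}
Let $C$ be a $J$--curve and $p\in K\cap C$. Assume that on some neighborhood of
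$p$ in $X$ there is a function $H$ without critical points such that, within
this neighborhood,
\begin{enumerate}
\item $H=0$ on $C$, and $H<0$ on $K\setminus C$;
\item each point of $K$ lies on a $J$--curve along which $H$ is constant.
\end{enumerate}
Then $K$ contains a neighborhood of $p$ in~$C$.
\end{lemma}

\begin{proof}
Suppose not. Lemma~\ref{lemma:touch}, applied to $K\cap C\subset C$, gives a
point $q\in K\cap C$ near $p$ and a function $f$, which we extend to a
neighborhood of $q$ in~$X$. The line field $V=\ker n_H$ has $V_q=T_qC$, so
$df|_V\ne0$ on a small closed ball $Q$ centered at~$q$. By (2) and (a), $L_H$
vanishes on $V$ at the points of $K\cap Q$. Lemma~\ref{lemma:bend} therefore
provides an $a>0$ for which $u=H+\epsilon(e^{af}-1)$ is level convex on
$K\cap Q$ for all small $\epsilon>0$.

Consider $u$ on $K\cap\p Q$. Where $f<0$, we have $u<H\le0$. The remaining
points form a compact set, which misses $C$ by the choice of $f$. There $H$ is
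negative, and so is $u$ for small~$\epsilon$. Thus $u<0$ on $K\cap\p Q$ while
$u(q)=0$, contrary to Lemma~\ref{lemma:max}.
\end{proof}

\subsection{Compact sets in a ruled manifold}\label{subsec:ruled}

\begin{defn}
A \textbf{ruling} of $(X,J)$ consists of finitely many embedded $J$--spheres
$E_1,\dots,E_m$, with union $Z$, and a smooth fiber bundle
$\pi:X\setminus Z\to B$ over a connected surface, whose fibers $F_b$ are
embedded $J$--spheres. We call the $E_i$ and the $F_b$ the \textbf{spheres of
the ruling}.
\end{defn}

\begin{proposition}\label{prop:psh}
Suppose $(X,J)$ has a ruling, and $W\subset X$ is a compact set that is
disjoint from some fiber and contains no sphere of the ruling. Then there is a
function on $X$ that is strictly psh at every point of~$W$.
\end{proposition}

\begin{proof}
We must show that the core $K$ of $W$ is empty.

The set $S=\pi(K\setminus Z)$ is closed in $B$, since $\pi$ is proper, and
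$S\ne B$ because $W$ misses a fiber. Suppose $S$ is nonempty. As $B$ is
connected, $S$ is not open, so Lemma~\ref{lemma:touch} gives $b\in S$ and a
function $h$ near $b$ with $h(b)=0$, $dh\ne0$, and $h<0$ on $S\setminus\{b\}$.
Lemma~\ref{lemma:open} applies with $C=F_b$ and $H=h\circ\pi$ at every point of
$K\cap F_b$. This nonempty closed subset of $F_b$ is therefore open, and
$F_b\subset K\subset W$, a contradiction. Hence $K\subset Z$.

Now observe that if $p\in K$ has a neighborhood in which $K$ is contained in a
single $E_i$, then $K$ contains a neighborhood of $p$ in~$E_i$. Indeed,
Lemma~\ref{lemma:open} applies to any local function $H$ without critical
points that vanishes on~$E_i$. Let $N$ be the finite set of points where
distinct spheres $E_i$ meet. By the observation, $K\cap(E_i\setminus N)$ is
open and closed in the connected surface $E_i\setminus N$. Since
$E_i\not\subset W$, it is empty. So $K\subset N$ is finite. But then the
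observation applies at every point of $K$, and it follows that $K=\emptyset$.
\end{proof}

\section{Closed holomorphic spheres and weak fillings}\label{sec:fillings}

We collect the results to be quoted in \secref{subsec:review}, and recall in
\secref{subsec:spheres} how the sphere $F$ generates a ruling. The minimal case
of Theorem~\ref{thm:sphere} is treated in \secref{subsec:minimal}, and the
statements of the introduction follow in \secref{subsec:proofs}.

\subsection{Review of caps and Stein structures}\label{subsec:review}

\begin{thm}[{\cite[Theorems~1.1 and~1.3]{Eli04}}]\label{thm:cap}
Let $(W,\omega)$ be a weak filling of $(M,\xi)$, and choose an open book
supporting~$\xi$. Then $(W,\omega)$ embeds symplectically in a closed connected
symplectic $4$--manifold $X$ such that $X\setminus W$ contains a hypersurface
fibered over the circle by symplectic surfaces. Each of these is diffeomorphic
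to the page with a disk glued to every boundary component.
\end{thm}

A \textbf{Weinstein structure} on a compact manifold $W$ consists of a
symplectic form $d\lambda$ and a Morse function $\psi$ that has $\p W$ as its
regular maximal level set. The vector field $Y$ defined by
$\iota_Yd\lambda=\lambda$ is required to satisfy
\begin{equation}\label{eqn:gradient}
  d\psi(Y)\ge c\,\bigl(|Y|^2+|d\psi|^2\bigr)
\end{equation}
for some $c>0$. In dimension four, $(W,d\lambda)$ is then a strong, and hence
weak, filling of $(\p W,\ker\lambda|_{T\p W})$. It is a \textbf{Stein filling}
if $\lambda=-d\psi\circ J$ for an integrable $J$ that makes $\psi$ strictly
psh.

\begin{thm}[{\cite[Chapter~13]{CE}}]\label{thm:Stein}
In every dimension, each Weinstein structure on a compact manifold $W$ is
homotopic through Weinstein structures to one induced by a Stein structure
on~$W$.
\end{thm}

\subsection{The ruling}\label{subsec:spheres}

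Let $X$, $W$ and $F$ be as in Theorem~\ref{thm:sphere}. The next statement is
McDuff's \cite{McD}, except that we also require $J\xi=\xi$. We include its
deduction from the standard facts about closed curves, for which see
\cite{MS,Wen18}.

\begin{proposition}\label{prop:ruling}
There is an $\omega$--tame almost complex structure $J$ on $X$ with
$J\xi=\xi$, such that $(X,J)$ has a ruling in which $F$ is a fiber and each
$E_i$ has self-intersection~$-1$.
\end{proposition}

\begin{proof}
Both $\xi$ and $TF$ are symplectic subbundles, so some tame $J$ preserves them.
Perturb it generically in the open set $X\setminus(M\cup F)$. Then every simple
$J$--sphere meeting this set is regular, and its index $2c_1-2$ is nonnegative.
No nonconstant $J$--sphere lies in $M$, as it would be tangent to the contact
structure, and $c_1(F)=2$. Hence $c_1\ge1$ on every nonconstant $J$--sphere.

For a simple sphere in a class $A$, the adjunction formula says that
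$A\cdot A-c_1(A)+2$ is even and nonnegative, and vanishes exactly when the
sphere is embedded. If $c_1(A)=1$, then $A\cdot A$ is odd, so $[F]\ne2A$.

Let $B$ be the space of unparametrized $J$--spheres homologous to~$F$. By the
preceding remarks they are simple and embedded, and by positivity of
intersections they are pairwise disjoint. An embedded $J$--sphere of square
zero is automatically regular, and the nearby spheres smoothly foliate a
neighborhood of it (see \cite{HLS} and \cite[Chapter~2]{Wen18}). So these
spheres fill an open set $O\subset X$, which is a smooth bundle over the
surface~$B$.

By Gromov compactness, a sequence in $B$ with no convergent subsequence has a
subsequence converging to a nodal curve. Since $c_1(F)=2$, the limit consists
of two simple spheres with $c_1=1$, in classes $A$ and $A'$ with $A+A'=[F]$.
They are distinct, because $[F]\neq2A$, and they intersect. Positivity of
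intersections and $F\cdot F=0$ give $F\cdot A=F\cdot A'=0$. Thus
\[
  A\cdot A=A'\cdot A'=-A\cdot A'\le-1\;,
\]
and adjunction shows that both spheres are embedded with square~$-1$.

Their areas are bounded by that of $F$, so only finitely many classes occur,
and each of these classes contains just one $J$--sphere. Let $Z$ be the union
of all these spheres. It is disjoint from $O$, since $F\cdot A=0$ for each such
class. By Gromov compactness $O$ is closed in $X\setminus Z$, which is
connected. Hence $O=X\setminus Z$, and $B$ is connected.
\end{proof}

\subsection{Minimal fillings}\label{subsec:minimal}

\begin{proposition}\label{prop:minimal}
In the situation of Theorem~\ref{thm:sphere}, assume that $W$ is minimal. Then
$W$ has a Weinstein structure $(d\lambda,\psi)$ inducing $\xi$ on $M$, such
that $(1-t)\,\omega+t\,d\lambda$ is symplectic and positive on $\xi$ for all
$t\in[0,1]$.
\end{proposition}

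\begin{proof}
Fix $J$ and a ruling as in Proposition~\ref{prop:ruling}.

\emph{Step 1: the boundary is pseudoconvex.} Write $W=\{r\le0\}$, where $0$ is
a regular value of $r:X\to\R$. Along $M$ we have $\ker n_r=\xi$, so
$\alpha=-dr\circ J|_{TM}$ has kernel~$\xi$. Take an outward vector $\nu$ with
$J\nu\in TM$, and a nonzero $v\in\xi$. The basis $(J\nu,v,Jv)$ is positive for
the boundary orientation. Since $\xi$ is a positive contact structure,
\[
  0<(\alpha\wedge d\alpha)(J\nu,v,Jv)=dr(\nu)\,L_r(v)\;.
\]
Thus $r$ is level convex along $M$. By (b), the function $\rho=e^{kr}-1$ is
strictly psh on $\{-2\eta\le\rho\le0\}$ for suitable $k,\eta>0$.

\emph{Step 2: $W$ contains no sphere of the ruling.} A $J$--sphere contained in
$W$ cannot touch $M$. Otherwise the restriction of $\rho$ would have a maximum
at a point where, by (a), its Laplacian is positive. So an $E_i$ contained in
$W$ would be an exceptional sphere in the interior, which minimality excludes.
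For the same reason, the closed set $\{b\in B: F_b\subset W\}$ is also open. It
does not contain the point corresponding to $F$, so it is empty.

\emph{Step 3: a plurisubharmonic function constant on $M$.}
Proposition~\ref{prop:psh} now gives a function $\phi$ that is strictly psh
on~$W$. Subtracting a constant, we assume $\phi<0$ on~$W$. Choose
$\beta:W\to[0,1]$ equal to $1$ on $\{\rho\le-\eta\}$ and to $0$ near $M$, and
set
\[
  \psi=\chi_{-2\eta}(\rho)+\delta\,\beta\phi\;, \qquad \delta>0\;.
\]
The first term is psh on all of~$W$. Hence $\psi$ is strictly psh on
$\{\rho<-\eta\}$, where $\beta=1$. On the compact set $\{-\eta\le\rho\le0\}$
the first term is strictly psh, so the same holds for $\psi$ if $\delta$ is
small. Moreover, $M$ is the regular maximal level set of~$\psi$. A
$C^2$--small perturbation away from $M$ makes $\psi$ Morse and preserves these
properties.

\emph{Step 4: the Weinstein structure.} Put $\lambda=-d\psi\circ J$. That
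$\psi$ is strictly psh means precisely that $d\lambda$ tames~$J$. In particular
$d\lambda$ is symplectic, and the vector field $Y$ with
$\iota_Yd\lambda=\lambda$ satisfies
\[
  d\psi(Y)=\lambda(JY)=d\lambda(Y,JY)\ge c\,|Y|^2
\]
for some $c>0$. As $|Y|$ and $|d\psi|$ are uniformly comparable,
\eqref{eqn:gradient} follows. On $M$, the form $\lambda$ is a positive multiple
of~$\alpha$. Finally, each form $(1-t)\,\omega+t\,d\lambda$ is closed and tames
$J$. It is therefore symplectic, and positive on the complex line
field~$\xi$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:planar} and~\ref{thm:sphere}}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
If $W$ is minimal, follow the path of Proposition~\ref{prop:minimal} by the
homotopy of Theorem~\ref{thm:Stein}. The latter passes through weak fillings of
a smooth family of contact structures on $M$. By Gray's theorem, we can pull it
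back by an isotopy of $W$ so that the contact structure remains~$\xi$. This
proves the minimal case.

For the general case we use induction on $b_2(W)$, together with the standard
blow-up construction \cite{McD}, \cite[Chapter~3]{Wen18}. If $W$ is not
minimal, blow down an exceptional sphere in its interior. This leaves $M$ and
$F$ untouched and lowers $b_2$. It exhibits $(W,\omega)$ as the blow-up, along
a symplectic ball, of a filling $(W',\omega'_0)$ that again satisfies the
hypotheses. By induction there is a deformation $\omega'_t$ from $\omega'_0$ to
a blow-up $\omega'_1$ of a Stein filling.

Shrinking the ball changes $\omega$ only by a deformation supported in the
interior. Once the ball is small enough, the parametric Darboux theorem extends
its embedding to a smooth family of symplectic embeddings into the interiors of
$(W',\omega'_t)$. Blowing up along this family deforms $(W,\omega)$ to a
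blow-up of $(W',\omega'_1)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Apply Theorem~\ref{thm:cap} to a planar open book supporting~$\xi$. The fibers
of the resulting hypersurface in $X\setminus W$ are symplectic spheres. They
have self-intersection zero, since neighboring fibers are disjoint. Now apply
Theorem~\ref{thm:sphere}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:R4}]
Let $W\subset\R^4$ be the compact domain bounded by the hypersurface $M$, and
let $\alpha$ be a contact form with $d\alpha=\omega|_{TM}$. If $\lambda_0$ is a
global primitive of $\omega$, then $\alpha-\lambda_0|_{TM}$ is closed, so
\[
  \int_{\p W}\alpha\wedge d\alpha=\int_{\p W}\lambda_0\wedge\omega
  =\int_W\omega\wedge\omega>0\;.
\]
Hence $W$ is a strong filling of $(M,\ker\alpha)$, and it is minimal because
$\omega$ is exact. It lies in a product of two disks, and so embeds
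symplectically in $S^2\times S^2$, with factors of large area, in the
complement of a sphere $\{*\}\times S^2$. Theorem~\ref{thm:sphere} applies.
\end{proof}

\end{document}
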